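# A disproof of the Cameron–Lucchini–Roney-Dougal conjecture on generating graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron, Lucchini and Roney-Dougal conjectured that if the generating graph of a finite group has no isolated vertices, then two elements with the same neighbours lie in the same maximal subgroups. We show that this is false, even for simple groups. It fails in $\mathrm{P}\Omega^+_{2m}(q)$ for every even $m\ge 4$ and every prime power $q\notin\{2,3,5,7\}$. The failure is unbounded: arbitrarily many elements can have the same neighbours while no two of them lie in the same maximal subgroups. The examples are explicit.

## 1. Introduction

The *generating graph* $\Gamma(G)$ of a finite group $G$ has the non-identity elements as vertices, two being adjacent when they generate $G$. Call $x,x'\in G$ *twins* if
$$\langle x,y\rangle=G\iff\langle x',y\rangle=G\qquad\text{for all }y\in G.$$
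Elements that lie in the same maximal subgroups are twins. This paper concerns the converse.

Following Cameron, Lucchini and Roney-Dougal [5], write $x\equiv_{\mathrm m}^{(j)}x'$ if $x$ and $x'$ can be substituted for one another in every generating $j$-tuple. Thus $\equiv_{\mathrm m}^{(2)}$ is the twin relation. These relations become finer as $j$ grows. Their limit $\equiv_{\mathrm m}$ is the relation of lying in the same maximal subgroups. Let $\psi(G)$ be the least $j$ at which the limit is reached.

**Conjecture** ([5, Conjecture 4.7]). *If $\Gamma(G)$ has no isolated vertex, then $\psi(G)\le2$. That is, twins lie in the same maximal subgroups.*

Guralnick and Kantor [6] proved that every non-abelian finite simple group satisfies the hypothesis. Burness, Guralnick and Harper [4] extended this to every non-abelian finite group whose proper quotients are all cyclic.

**Previous results.** Cameron, Lucchini and Roney-Dougal [5] proved the conjecture for soluble groups and verified it by computer for almost simple groups with socle of order less than $10000$. They also proved that $\psi(G)\le5$ for every finite simple group. Kelsey and Roney-Dougal [8] determined which intransitive maximal subgroups of $A_n$ and $S_n$ are maximal cocliques in the generating graph. They used this to prove the conjecture for $A_p$ and $S_p$ when $p\ge5$ is a prime not of the form $(q^d-1)/(q-1)$. To our knowledge, no counterexample was known.

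**Theorem A.** *Let $m\ge4$ be even, let $q\notin\{2,3,5,7\}$ be a prime power, and let $G=\mathrm{P}\Omega^+_{2m}(q)$. There are twins $x,x'\in G$ and elements $g,h\in G$ such that*
$$\langle x',g,h\rangle=G\qquad\text{and}\qquad\langle x,g,h\rangle\ne G.$$
*Hence $\psi(G)\ge3$, and the conjecture is false. Moreover:*

1. *If $q$ is odd, then $x$ can be taken to be a power of $x'$.*
2. *If $q$ is even, then $G$ has $q-1$ conjugate elements that are pairwise twins and pairwise inequivalent under $\equiv_{\mathrm m}$.*

So there are simple counterexamples in every characteristic and of arbitrarily large rank.

The smallest group in the theorem is $\Omega_8^+(4)$. It acts on $\mathbb F_{16}^{\,4}$, viewed as an $\mathbb F_4$-space with quadratic form $\sum v_i^5$. If $\zeta,\omega\in\mathbb F_{16}^\times$ have orders $5$ and $3$, the twins are
$$x(v)=(v_2,\ v_1,\ \zeta v_3,\ v_4),\qquad x'(v)=(\omega v_1+\omega^2v_2,\ \omega^2v_1+\omega v_2,\ \zeta v_3,\ v_4).$$

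**Idea of the proof.** The elements $x$ and $x'$ generate the same matrix algebra, so invariant subspaces do not distinguish them. There is, however, a maximal torus whose normaliser contains $x$ but not $x'$, and $x$ maps to a reflection in its Weyl group. One would expect some $y$ in this normaliser to generate $G$ with $x'$. In type $D_m$ with $m$ even, the root lattice prevents this (Section 3).

To control all other choices of $y$, we determine the neighbours of $x$ exactly (Theorem B in Section 5). As in [8], the main tool is an element of small support. We need a linear analogue of Jordan's theorem on 3-cycles, which we derive in Section 4 by the standard method from the subgroup structure of classical groups. The results quoted there depend on the classification of finite simple groups.

## 2. The elements

Fix $m$ and $q$ as in Theorem A. Put $d=2m$ and $F=\mathbb F_q$. Let $p$ be the characteristic of $F$ and $k$ its algebraic closure. Linear maps act on the left, and $a^b=b^{-1}ab$.

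If $q\equiv3\pmod4$, put $\epsilon=1$ and $E=F\times F$. Otherwise put $\epsilon=-1$ and $E=\mathbb F_{q^2}$. Let $\alpha\mapsto\bar\alpha$ be the non-trivial $F$-automorphism of $E$. The group $\{\alpha\in E:\alpha\bar\alpha=1\}$ is cyclic of order $q-\epsilon$. Choose an element $\zeta$ of this group of order
$$\ell=\frac{q-\epsilon}{\gcd(2,q-1)}.$$
Then
$$\ell\text{ is odd},\qquad p\nmid \ell,\qquad \ell\ge5,\qquad \ell>\sqrt q+1. \tag{1}$$
For the inequalities, note that $\ell=5,9,5$ when $q=4,8,9$, and that $\ell\ge(q-1)/2$ when $q\ge 11$.

Let $V=E^m$, with the $F$-valued quadratic form $Q(v)=\sum v_i\bar v_i$. This is the orthogonal sum of an even number of isometric non-degenerate planes, which we call the *coordinate planes*. So $Q$ has plus type.

Put $\Omega=\Omega(V,Q)$ and $V_k=V\otimes_Fk$. The group $\Omega$ is quasisimple, is normal of index $2$ or $4$ in $O(V,Q)$, and is irreducible on $V_k$. A subset generates $\Omega$ if and only if its image generates $G=\Omega/Z(\Omega)$. We therefore work in $\Omega$.

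Identify $E\otimes_F k$ with $k\times k$, so that the bar interchanges the two factors. Then $\zeta=(\lambda,\lambda^{-1})$, where $\lambda\in k^\times$ has order $\ell$. Let $e_i$ and $e_{-i}$ be the vectors with $(1,0)$ and $(0,1)$, respectively, in coordinate $i$ and zero elsewhere. They form a basis of $V_k$ indexed by
$$I=\{\pm1,\dots,\pm m\}.$$

Call an element of $O(V,Q)$ a *rotation* if it is diagonalisable on $V_k$ with eigenvalues
$$\lambda,\ \lambda^{-1},\ 1,\dots,1.$$
Rotations have odd order $\ell$, so they lie in $\Omega$. Let $r_i$ be the rotation that multiplies coordinate $i$ by $\zeta$, and put $r=r_3$.

Let $J$ be the group of matrices
$$\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},\qquad \alpha,\beta\in E,\quad \alpha\bar\alpha+\beta\bar\beta=1,$$
acting on the first two coordinates and fixing the others. It preserves $Q$ and centralises $r$. It is isomorphic to $\mathrm{SL}_2(q)$, which is perfect, so $J\le\Omega$. Define
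$$u(a,b)=\begin{pmatrix}a&-b\\ b&a\end{pmatrix},\qquad A=\{u(a,b):a,b\in F,\ a^2+b^2=1\}\le J.$$
Finally, put
$$n=u(0,1),\qquad x=rn,\qquad C=\langle r\rangle\times A.$$

**Lemma 2.1.**

(a) *If $q$ is odd, then $A$ is cyclic of order $q+\epsilon\ge8$, and $n$ has order $4$.*

(b) *If $q$ is even, then $A$ is elementary abelian of order $q$, and $N_J(A)$ is transitive on $A\setminus\{1\}$.*

(c) *For every $u\in A$, the group $\langle ru\rangle$ contains $r$ and $u$.*

(d) *Every element of $C$ is a polynomial in $x$ with coefficients in $F$.*

*Proof.* For odd $q$, the group $A$ is the special orthogonal group of the form $a^2+b^2$. This form is split exactly when $q\equiv1\pmod 4$, which gives (a).

For even $q$, the defining equation of $A$ is $a+b=1$. So $|A|=q$, and $A$ is a Sylow $2$-subgroup of $J\cong \mathrm{SL}_2(q)$. This gives (b). In both cases $|A|$ is coprime to $\ell$, which gives (c).

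By (c), to prove (d) it suffices to write $u(a,b)$ as a polynomial in $n$. For even $q$ we have $u(a,b)=1+b(n-1)$. For odd $q$, the map $\pi=(1-n^2)/2$ is the projection onto the first two coordinates, and $u(a,b)=1-\pi+(a+bn)\pi$. ∎

## 3. The obstruction in the Weyl group

Let $W$ be the Weyl group of type $D_m$. It consists of the permutations $w$ of $I$ that satisfy $w(-i)=-w(i)$ and send an even number of positive indices to negative ones. Put $s=(1,2)(-1,-2)\in W$.

**Lemma 3.1.** *For every $w\in W$, the group $\langle s^{w^j}:j\in\mathbb Z\rangle$ is intransitive on $I$.*

*Proof.* Let $f_1,\dots,f_m$ be the standard basis of $\mathbb Z^m$, put $f_{-i}=-f_i$, and let $W$ act by $wf_i=f_{w(i)}$. The roots $f_i-f_j$, where $j\ne\pm i$, span the lattice $\Lambda$ of vectors with even coordinate sum. The group $W$ is generated by the reflections $v\mapsto v-(v,\beta)\beta$ in the roots $\beta$, and $s$ is the reflection in $\alpha=f_1-f_2$.

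Let $\Lambda_0$ be the $\mathbb Z$-span of the roots $w^j\alpha$. The conjugates of $s$ by powers of $w$ are the reflections in these roots, so they act trivially on $\mathbb Z^m/\Lambda_0$.

Suppose that they generate a group transitive on $I$. Then all the $f_i$, for $i\in I$, are congruent modulo $\Lambda_0$. Hence $\Lambda_0=\Lambda$, and $L=\Lambda/2\Lambda$ is a cyclic $\mathbb F_2[w]$-module. It follows that
$$\dim\ker\big((w-1)|_L\big)=\dim L/(w-1)L\le1. \tag{2}$$

Now consider $2f_1$ and $f_1+\dots+f_m$. Both lie in $\Lambda$, the second because $m$ is even. Both have even inner product with every root, so their images in $L$ are fixed by $W$. These images are linearly independent: $f_1\notin\Lambda$, and the other two non-trivial combinations have odd coordinates. This contradicts (2). ∎

## 4. Irreducible groups generated by rotations

**Proposition 4.1.** *If $R\le\Omega$ is generated by rotations and is irreducible on $V_k$, then $R=\Omega$.*

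We begin with four elementary facts.

**Lemma 4.2.** *Let $\rho$ be a rotation.*

(a) *If $\rho$ permutes the summands of a direct sum decomposition of $V_k$, then it fixes each summand.*

(b) *The element $\rho$ preserves no decomposition $V_k=U_1\otimes\dots\otimes U_t$ with $t\ge2$ and all $\dim U_i\ge2$, even if it is allowed to permute the factors.*

(c) *If $p$ is odd, then $\rho$ normalises no irreducible extraspecial $2$-subgroup of $\mathrm{GL}(V_k)$.*

(d) *No non-zero scalar multiple of $\rho$ has its characteristic polynomial defined over a proper subfield of $F$.*

*Proof.* (a) Suppose that $\rho$ has a cycle of length $c>1$ on the summands. Then $c$ divides $\ell$, so $c\ge3$ and $k$ contains a primitive $c$-th root of unity $\theta$. On the sum of the summands in this cycle, $\rho$ is similar to $\theta\rho$. So the eigenvalues of $\rho$ include a coset of $\langle\theta\rangle$. There are only three distinct eigenvalues, and one of them is $1$. Hence $c=3$ and $\lambda^3=1$, contrary to (1).

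(b) Suppose that $\rho$ is induced by a permutation $\sigma$ of the factors and isomorphisms $g_i:U_i\to U_{\sigma(i)}$. Since $\rho^\ell=1$, the composite of the $g_i$ around any cycle of $\sigma$ has scalar $\ell$-th power. It is therefore diagonalisable.

Choose an eigenbasis for this composite in one factor of each cycle, and transport it to the other factors by the $g_i$. Then $\rho$ permutes the lines spanned by the product basis of $V_k$. If $\sigma\ne1$, it moves one of these lines, contrary to (a).

So $\sigma=1$. Grouping the factors, we can write $\rho=g_1\otimes g_2$, where $g_1,g_2$ are diagonalisable of degrees $2\le d_1\le d_2$. As $d\ge8$, we have $d_2\ge3$. Since $\lambda$ is a simple eigenvalue of $\rho$, the map $g_1$ is not scalar. Thus for each eigenvalue $\beta$ of $g_2$ there is an eigenvalue $\alpha$ of $g_1$ with $\alpha\beta\ne1$. This gives $\operatorname{rank}(\rho-1)\ge d_2\ge3$, a contradiction.

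(c) Suppose that $\rho$ normalises such a group $P$. By Schur's lemma there is $g\in P$ such that the element $c=\rho^{-1}\rho^g$ of $P$ is non-trivial. Put
$$U=\operatorname{im}(\rho-1)+\operatorname{im}(\rho^g-1).$$
Then $\dim U\le4$. Both $\rho$ and $\rho^g$ preserve $U$ and act trivially on $V_k/U$, so $c$ has $1$ as an eigenvalue. Since $c^2\in Z(P)=\{\pm1\}$, it follows that $c$ is a non-central involution.

Such an element is conjugate in $P$ to $-c$. So its $(-1)$-eigenspace has dimension $d/2\ge4$, and must equal $U$. Hence $\rho^g=-\rho$ on $U$. Taking $\ell$-th powers gives $1=-1$, a contradiction.

(d) Suppose that the characteristic polynomial of $c\rho$, where $c\in k^\times$, is defined over a proper subfield $\mathbb F_{q_0}$. Its only multiple root is $c$, so $c\in\mathbb F_{q_0}$. Hence $\lambda^{q_0}=\lambda^{\pm1}$ and $\ell\le q_0+1\le\sqrt q+1$, contrary to (1). ∎

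We now state the published results that we use. Let $H$ be a maximal subgroup of $\Omega$. By **Aschbacher's theorem** [1] (see also [10]), one of the following holds.

- $H$ is reducible or imprimitive on $V_k$ (classes $\mathcal C_1,\mathcal C_2,\mathcal C_3$).
- $H$ preserves a tensor decomposition as in Lemma 4.2(b) (classes $\mathcal C_4,\mathcal C_7$).
- Modulo scalars, $H$ can be written over a proper subfield of $F$ (class $\mathcal C_5$).
- The prime $p$ is odd and $H$ normalises an extraspecial $2$-group that is irreducible on $V_k$ (class $\mathcal C_6$).
- $H$ lies in the remaining class $\mathcal S$, whose members are absolutely irreducible and almost simple modulo scalars.

Suppose that $H\in\mathcal S$ and $d>10$. If $H$ contains a non-scalar element with an eigenspace of codimension at most $2$ in $V_k$, then a **theorem of Guralnick and Saxl** [7, Theorem 7.1] (restated in [3, Theorem 2.11]) leaves just one possibility. The group $H$ has a normal subgroup $S$ of $2$-power index as follows.

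- **(S1)** $S$ is an alternating group, and $V$ is its fully deleted permutation module.

For $d=8$, the maximal subgroups in $\mathcal S$ were determined by **Kleidman** [9] (see also [2, Table 8.50]). When $q\ne2,5$, each has a normal subgroup $S$ of $2$-power index of one of the following kinds.

- **(S2)** $S=2{\cdot}\Omega_8^+(2)$, the derived subgroup of the Weyl group of $E_8$, acting on the $E_8$ lattice modulo $p$, with $q=p$ odd.
- **(S3)** $S=\mathrm{Spin}_7(q)$ for odd $q$, or $\mathrm{Sp}_6(q)$ for even $q$, on its spin module.
- **(S4)** $S=\mathrm{PGL}_3(q)$ or $\mathrm{PGU}_3(q)$ on its adjoint module, with $p\ne3$.
- **(S5)** $S$ is the image of $\mathrm{Spin}_8^-(q_0)$ on a half-spin module, with $q=q_0^2$, or $S={}^3D_4(q_0)$ on its natural $8$-dimensional module, with $q=q_0^3$.

*Proof of Proposition 4.1.* Suppose that $R$ lies in a maximal subgroup $H$. Then $H$ is irreducible on $V_k$. It is also primitive, since by Lemma 4.2(a) the group $R$ would fix every summand of a system of imprimitivity. Parts (b)–(d) of that lemma now give $H\in\mathcal S$.

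Choose a rotation $\rho\in R$. Since $d=8$ or $d\ge12$, one of (S1)–(S5) holds. As $\rho$ has odd order, it lies in $S$.

In (S1) and (S2), the eigenvalues of $\rho$ other than $1$ are those of the reduction modulo $p$ of an integer matrix of finite order. The characteristic polynomial of that matrix is a product of cyclotomic polynomials. Since $\lambda$ is an eigenvalue of $\rho$, so is every element of order $\ell$ in $k^\times$. There are $\varphi(\ell)\ge4$ such elements, a contradiction.

In (S3), the eigenvalues of a semisimple element have the form $t_1^{\pm1}t_2^{\pm1}t_3^{\pm1}$. So $\rho$ is similar to a tensor product of three $2\times2$ matrices, contrary to Lemma 4.2(b).

In (S4), the eigenvalues of a semisimple element are $1,1$ and the six ratios $t_i/t_j$, with $i\ne j$, of three scalars $t_1,t_2,t_3$. If one of these ratios differs from $1$, then at least four do. So $\rho$ cannot be a rotation.

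In (S5), $V_k$ is one of the three $8$-dimensional modules of $\mathrm{Spin}_8(k)$ permuted by triality. On the finite group, its twist by the field automorphism $a\mapsto a^{q_0}$ is another of the three. A semisimple element with eigenvalues $\lambda,\lambda^{-1},1,\dots,1$ on the natural module has two eigenvalues, each of multiplicity four, on either half-spin module. By triality, the twist of $\rho$ therefore has no simple eigenvalue. But a field automorphism preserves multiplicities, and $\lambda$ is a simple eigenvalue of $\rho$. This is the final contradiction. ∎

## 5. The neighbours of $x$

**Theorem B.** *Let $y\in\Omega$ and put $N=\langle x^{y^j}:j\in\mathbb Z\rangle$. Then $\langle x,y\rangle=\Omega$ if and only if $N$ is irreducible on $V_k$.*

*Proof.* Put $H=\langle x,y\rangle$. If $H=\Omega$, then $N$ is a non-central normal subgroup of $\Omega$. So $N=\Omega$, which is irreducible.

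Conversely, assume that $N$ is irreducible. By Lemma 2.1(c), $H$ contains $r$ and $n$. Let $R$ be the normal closure of $r$ in $H$. By Proposition 4.1, it suffices to show that $R$ is irreducible. Suppose that it is not.

By Clifford's theorem, $V_k$ is the direct sum of its homogeneous $R$-components, and $H$ permutes them transitively. Since $\lambda$ is a simple eigenvalue of $r$, the component in which it occurs is irreducible. Hence
$$V_k=V_1\oplus\dots\oplus V_t,\qquad t\ge2,$$
where the $V_i$ are pairwise non-isomorphic irreducible $R$-modules of the same dimension $e$.

The irreducible group $N$ is transitive on the $V_i$. Also $x=rn$, and every $H$-conjugate of $r$ fixes each $V_i$. Therefore
$$\langle n^{y^j}:j\in\mathbb Z\rangle\ \text{ is transitive on }\{V_1,\dots,V_t\}. \tag{3}$$

*Step 1. The non-trivial cycles of $n$ on the components have length $2$, and the components moved by $n$ have total dimension at most $4$.*

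For even $q$, we have $n^2=1$ and $\operatorname{rank}(n-1)=2$. Each transposed pair of components contributes $e$ to this rank, and the claim follows.

For odd $q$, the element $n$ has order $4$. It has four eigenvalues that square to $-1$, counted with multiplicity, and its other eigenvalues equal $1$. Let $U$ be the sum of the components that it moves. All its cycles on these components have even length, so $n|_U$ is similar to $-n|_U$. Since $-1$ is not an eigenvalue of $n$, it follows that $1$ is not an eigenvalue of $n|_U$. Thus $\dim U\le4$ and $n^2=-1$ on $U$, which proves the claim.

By (3), $n$ moves at least two components. So $e\le2$.

*Step 2. The components are lines, arranged in $m$ dual pairs.*

Let $B$ be the polar form of $Q$, extended to $V_k$. It is non-degenerate. If $B(V_i,V_j)\ne0$, then $V_j$ is isomorphic to the dual of $V_i$ as an $R$-module. So for each $i$ there is exactly one such $j$, which we denote by $i^*$. We have $i^{**}=i$, and the map $i\mapsto i^*$ commutes with the action of $H$.

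Suppose that $i^*=i$ for some $i$, and hence for all $i$. Then each $V_i$ is non-degenerate of dimension at most $2$, so its orthogonal group has an abelian subgroup of index at most $2$. Since $R$ is generated by elements of odd order, it induces an abelian group on $V_i$. Irreducibility forces $e=1$. But then $r$ acts as $\pm1$ on every $V_i$, which is impossible.

Hence the components fall into $m/e\ge2$ pairs $\{V_i,V_{i^*}\}$. By (3), $n$ moves at least two of these pairs, and so at least four components. Step 1 now shows that $e=1$ and that $n$ moves exactly four components, in two transpositions.

We can therefore relabel the components as lines $L_i$, for $i\in I$, so that $L_i$ is paired with $L_{-i}$ and $n$ induces $s=(1,2)(-1,-2)$.

*Step 3. The element $y$ induces an element of $W$ on $I$.*

On each $L_i$, some conjugate of $r$ acts as $\lambda$. Since $\lambda^2\ne1$, each $L_i$ is singular. Thus $X=L_1\oplus\dots\oplus L_m$ is a maximal totally singular subspace of $V_k$.

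The maximal totally singular subspaces form two families. Two of them are in the same family exactly when their intersection has even codimension in each. The perfect group $\Omega$ preserves both families, so $\dim X/(X\cap yX)$ is even. This dimension is the number of positive indices that $y$ sends to negative ones. Hence $y$ induces an element of $W$.

Now (3) contradicts Lemma 3.1. ∎

**Corollary 5.1.** *For every $y\in\Omega$, we have $\langle x,y\rangle=\Omega$ if and only if $\langle C,y\rangle=\Omega$.*

*Proof.* One implication holds because $x\in C$. For the other, suppose that $\langle C,y\rangle=\Omega$. Then the groups $C^{y^j}$ generate a non-central normal subgroup of $\Omega$, so they generate $\Omega$.

By Lemma 2.1(d), a subspace of $V_k$ invariant under every $x^{y^j}$ is invariant under every $C^{y^j}$. It is therefore $0$ or $V_k$. Theorem B gives $\langle x,y\rangle=\Omega$. ∎

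## 6. Proof of Theorem A

If $q$ is odd, let $u$ be a generator of $A$. If $q$ is even, let $u$ be any element of $A\setminus\{1,n\}$. Write $u=u(a,b)$ and put
$$x'=ru.$$
The elements $u(a,b)$ with $ab=0$ are exactly the powers of $n$. By Lemma 2.1, our choice therefore has $ab\ne0$.

**The elements $x$ and $x'$ are twins.** For odd $q$, Lemma 2.1(c) gives $\langle x'\rangle=C$. The claim is then Corollary 5.1, and $x$ is a power of $x'$.

For even $q$, choose $z\in N_J(A)$ with $n^z=u$. Then $x^z=x'$ and $C^z=C$. Conjugating Corollary 5.1 by $z$ gives, for every $y\in\Omega$,
$$\langle x',y\rangle=\Omega\iff\langle C,y\rangle=\Omega\iff\langle x,y\rangle=\Omega.$$

**Two further elements distinguish them.** For $1\le i<m$, let $n_i$ act by $(v_i,v_{i+1})\mapsto(-v_{i+1},v_i)$ and fix the other coordinates. Let $\tau\in O(V,Q)$ replace $v_3$ by $\bar v_3$ and fix the other coordinates. Each $n_i$ is conjugate to $n$ in $O(V,Q)$, so the elements
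$$g=n_1n_2\cdots n_{m-1},\qquad h=\tau n_2\tau$$
lie in $\Omega$. They permute the lines $ke_i$, inducing respectively
$$(1,2,\dots,m)(-1,-2,\dots,-m)\qquad\text{and}\qquad(2,-3)(-2,3).$$

The elements $x,g,h$ permute the coordinate planes. The element $x'$ does not, because $ab\ne0$. Hence $\langle x,g,h\rangle\ne\Omega$.

Now put $K=\langle x',g,h\rangle$. It contains $r$ and $u$. Let $R$ be the normal closure of $r$ in $K$. Conjugating $r$ by powers of $g$ shows that $r_1,\dots,r_m\in R$. The lines $ke_i$ afford distinct characters of $\langle r_1,\dots,r_m\rangle$. So every $R$-submodule of $V_k$ is spanned by a subset of the $e_i$.

For $i,j\in I$, write $i\sim j$ if every $R$-submodule contains both or neither of $e_i$ and $e_j$. This equivalence relation is invariant under $g$ and $h$, since they normalise $R$.

The element $ur_1u^{-1}\in R$ acts on $\langle e_1,e_2\rangle$ by the matrix
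$$1+(\lambda-1)\begin{pmatrix}a^2&ab\\ ab&b^2\end{pmatrix}.$$
It acts on $\langle e_{-1},e_{-2}\rangle$ by the same matrix with $\lambda^{-1}$ in place of $\lambda$. The off-diagonal entries are non-zero, so $1\sim2$ and $-1\sim-2$.

Applying powers of $g$, we see that all positive indices are equivalent and all negative indices are equivalent. Applying $h$ to $1\sim2$ gives $1\sim-3$. Thus there is only one equivalence class, and $R$ is irreducible. Proposition 4.1 gives $K=\Omega$.

In particular, any maximal subgroup containing $\langle x,g,h\rangle$ contains $x$ but not $x'$. Passing to $G$ proves the main assertion of Theorem A and part (1).

**Part (2).** Let $q$ be even, so that $G=\Omega$. We have shown that the $q-1$ elements $ru$, with $u\in A\setminus\{1\}$, are conjugate and pairwise twins. Given two distinct such elements, conjugate by $N_J(A)$ so that the first is $x$. The second is then one of the elements $x'$ above. So the two are inequivalent under $\equiv_{\mathrm m}$. ∎

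## 7. Further counterexamples and remarks

An insoluble group satisfying the hypothesis of the conjecture is cyclic modulo its socle. Every cyclic group occurs as this quotient in some counterexample.

**Corollary 7.1.** *Let $G$ be as in Theorem A and let $t\ge1$. Then the conjecture fails for the regular wreath product $X=G\wr C_t$.*

*Proof.* The base group $G^t$ is the unique minimal normal subgroup of $X$. So every proper quotient of $X$ is cyclic, and $\Gamma(X)$ has no isolated vertex by [4]. Put $\xi=(x,1,\dots,1)$ and $\xi'=(x',1,\dots,1)$.

An element $\eta$ can generate $X$ with $\xi$ or $\xi'$ only if its image generates $C_t$. Assume that it does, and let $y$ be the first coordinate of $\eta^t$. The normal closure of $\xi$ in $\langle\xi,\eta\rangle$ is a direct product of $t$ copies of $\langle x^{y^j}:j\in\mathbb Z\rangle$, one in each coordinate. Hence $\langle\xi,\eta\rangle=X$ if and only if $\langle x,y\rangle=G$. The same holds for $\xi'$ and $x'$, so $\xi$ and $\xi'$ are twins.

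Let $M$ be a maximal subgroup of $G$ containing $x$ but not $x'$. Then $M\wr C_t$ is a proper subgroup containing $\xi$, whereas $\langle \xi',M\wr C_t\rangle=X$. So $\xi\not\equiv_{\mathrm m}\xi'$. ∎

The two fixed vectors in Lemma 3.1 span $2\Lambda^*/2\Lambda$, where $\Lambda^*$ is the weight lattice. The obstruction is therefore that $\Lambda^*/\Lambda$ is not cyclic. Among irreducible root systems, this happens only in type $D_m$ with $m$ even.

For the groups in Theorem A, the upper bound in [5] gives $3\le\psi(G)\le5$. We have not determined the exact value. Our results also leave open whether $\psi(A_n)=\psi(S_n)=2$ for all $n\ge5$.
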